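# Gaussian matrix integrals and the large BKP hierarchy. The complete list

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all Gaussian matrix integrals, with arbitrary Hermitian mean and arbitrary real covariance operator, which are tau functions of the large BKP hierarchy with the matrix size as the discrete variable. There are exactly four families. Two of them contain the Mehta–Pandey and the real and quaternionic Ginibre ensembles, the third is a two-block model of Wilson type, and the fourth appears to be new. It follows that the asymmetric two-matrix model is a BKP tau function for exactly six types of matrix spaces. We also prove that a Wigner ensemble which gives a BKP tau function is Gaussian.

**Key words:** large BKP hierarchy, Pfaff lattice, Pfaffians, interpolating ensembles, Ginibre ensembles, Wigner matrices.

## 1 Introduction

The partition functions of the orthogonal and symplectic ensembles solve the Pfaff lattice [3]. Van de Leur [4] identified them with tau functions of the large BKP hierarchy of [2]. Orlov, Shiota and Takasaki [1] extended this to multiple integrals of a Vandermonde determinant times a Pfaffian. Their matrix examples include the real and quaternionic Ginibre ensembles (see also [6]) and four asymmetric two-matrix models, whose Gaussian cases are the interpolating ensembles of Mehta and Pandey [5].

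Other solvable Gaussian ensembles describe a broken quantum number [7, 8], the Wilson Dirac operator [9, 10] and a chirality preserving transition [11]. Further solutions and extensions of the hierarchy were obtained recently in [12–14].

These works exhibit particular integrable models. To our knowledge none of them decides which matrix models are BKP tau functions and which are not. Here we answer this question for Gaussian models, assuming no invariance, no independence of entries, and no relation between the models of different sizes. The answer is Proposition 1. It turns the Gaussian cases of Propositions 2–4 of [1] into a necessary and sufficient condition, and it adds two families to their list. Propositions 2 and 3 treat two-matrix models with a general potential and Wigner ensembles.

The method is to follow the first two flows. They keep a Gaussian measure Gaussian, so a certain rational function of $t_2$ can have zeros and poles only at prescribed points. This leaves the four families and a few spurious solutions, which are removed by a fourth moment inequality.

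## 2 Gaussian matrix integrals

### 2.1 The models

Let $\mathcal H_N$ be the real space of Hermitian $N\times N$ matrices with the scalar product $\operatorname{Tr}YY'$. A *Gaussian model* $X$ is given by a mean $M\in\mathcal H_N$ and a symmetric operator $K$ on $\mathcal H_N$. For a polynomial $F$ we put
$$\mathbb E\,F(X)=\big(e^{\frac12\langle\partial,K\partial\rangle}F\big)(M).$$
For $K\ge0$ this is the average over a Gaussian Hermitian matrix. We also allow $K=K_+-K_-$ with $K_\pm\ge0$. Then it is the average of the holomorphic polynomial $F$ over $M+H_++iH_-$, where $H_\pm$ are independent, centered, and have covariances $K_\pm$.

We consider *even sequences* $X_2,X_4,\dots$ and *full sequences* $X_1,X_2,\dots$, where $X_N$ has size $N$. Define the formal series
$$\tau_N(\mathbf t)=r_N\,\mathbb E\,e^{\operatorname{Tr}V(X_N,\mathbf t)},\qquad V(z,\mathbf t)=\sum_{m\ge1}t_mz^m. \tag{1}$$
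We set $\tau_0=1$, and $\tau_N=0$ for all remaining integers $N$. We call the sequence a *BKP sequence* if, for some nonzero constants $r_N$, the bilinear identity of the large BKP hierarchy [2, 12] holds:
$$\begin{aligned}\operatorname{res}_z\Big[&z^{N-N'-2}e^{V(z,\mathbf t-\mathbf t')}\tau_{N-1}(\mathbf t-[z^{-1}])\,\tau_{N'+1}(\mathbf t'+[z^{-1}])\\ +\,&z^{N'-N-2}e^{V(z,\mathbf t'-\mathbf t)}\tau_{N+1}(\mathbf t+[z^{-1}])\,\tau_{N'-1}(\mathbf t'-[z^{-1}])\Big]=\tfrac{1-(-1)^{N-N'}}2\,\tau_N(\mathbf t)\tau_{N'}(\mathbf t').\end{aligned}\tag{2}$$
Here $[z]=(z,z^2/2,\dots)$. For even sequences (2) is the Pfaff lattice.

Two sequences are *equivalent* if their averages in (1) coincide for every $N$. For Hermitian matrices this means that the eigenvalue laws coincide.

**Four families.** All parameters below are real and independent of $N$.

**(I)** $M=\mu I$. The operator $K$ equals $v$ on real symmetric matrices and $c\ne v$ on imaginary antisymmetric ones.

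**(II)** $N$ is even and $M=\mu I$. The operator $K$ equals $v$ on self-dual matrices and $c\ne v$ on anti-self-dual ones.

In the other two families the matrix has diagonal blocks of sizes $N_1$ and $N_2$, with $N_1=N_2$ for even $N$. The operator $K$ equals $a$ on the first block, $b$ on the second, and $c$ on the off-diagonal part. The mean is
$$M=\begin{pmatrix}m_1I&\nu J\\ \nu J^{T}&m_2I\end{pmatrix},\qquad J_{ij}=\delta_{ij}.$$

**(III)** $\nu=0$ and $c\notin\{a,b\}$. For odd sizes, either always $N_1=N_2+1$ or always $N_2=N_1+1$.

**(IV)** $\nu\ne0$ and $c=b\ne a$. For odd sizes, $N_2=N_1+1$.

**Proposition 1.** *An even sequence of Gaussian models is a BKP sequence if and only if it is equivalent to one of (I)–(IV). A full sequence is a BKP sequence if and only if it is equivalent to one of (I), (III), (IV).*

Sufficiency is proved in Section 2.4 and necessity in Section 3.

**Applications and remarks.**

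(1) For $v,c\ge0$, families (I) and (II) are the Mehta–Pandey ensembles. For $\mu=0$ and $c=-v<0$ they are the real and quaternionic Ginibre ensembles. Other negative values of $c$ give the elliptic ensembles.

(2) Family (III) with $a=b$ contains the models of [7, 8] and the Wilson ensembles of [9, 10]. Its Pfaffian structure is known from these works, so what is new here is its place in the classification.

(3) Family (IV) describes two GUE blocks of different variances, coupled by a constant hopping term and by noise. We have not found it in the literature. For $b=m_2=0$ its eigenvalues come in pairs $z,-\nu^2/z$, which relates it to the integral $I^{(1)}_{10}$ of [1].

### 2.2 Integrals as fermionic expectation values

We use the charged fermions $\psi(x)=\sum_n\psi_nx^n$ and $\psi_n^\dagger$, with $\psi_n|0\rangle=0$ for $n<0$. Let $x_i$ be the eigenvalues of $X$, let $\Delta_N(x)=\prod_{i<j}(x_i-x_j)$, and put
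$$\omega(X)=\mathbb E\,\frac{\psi(x_1)\cdots\psi(x_N)}{\Delta_N(x)}|0\rangle=\sum_{\ell(\lambda)\le N}\mathbb E\,s_\lambda(X)\;\psi_{\lambda_1+N-1}\cdots\psi_{\lambda_N}|0\rangle .$$
Then $\tau_N=r_N\langle N|\Gamma(\mathbf t)\,\omega(X_N)$. We regard $\omega(X)$ as a nonzero $N$-form in $\psi_0,\psi_1,\dots$. The sign $\propto$ means equality up to a nonzero constant.

The next lemma is the classical description of the big cell of pure spinors [2, 16]. It holds for any matrices with finite moments.

**Lemma 1.** *A sequence is a BKP sequence if and only if, for all $n$,*
$$\omega(X_{2n})\propto\omega(X_2)^n,\qquad \omega(X_{2n+1})\propto\omega(X_1)\,\omega(X_2)^n. \tag{3}$$
*The second relation is omitted for even sequences.*

*Proof.* Let $\Omega=1+\sum r_N\omega(X_N)$, with even and odd parts $\Omega^\pm$. By the boson–fermion correspondence, (2) reads
$$\sum_{n\ge0}\big(\psi_n\Omega\otimes\psi_n^\dagger\Omega+\psi_n^\dagger\Omega\otimes\psi_n\Omega\big)=\Omega^+\otimes\Omega^-+\Omega^-\otimes\Omega^+ .$$
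For a 2-form $A$, the operator $e^A\otimes e^A$ commutes with the operator on the left and preserves parity. So multiplication by $e^A$ takes solutions to solutions. Also $1+\alpha$ is a solution for every 1-form $\alpha=\sum\alpha_j\psi_j$.

Conversely, after multiplying by a suitable $e^{-A}$ we may assume that the 2-form component of $\Omega$ vanishes. Let $\alpha$ be its 1-form component. The coefficient of $\psi_j$ in the second tensor factor gives $\psi_j^\dagger\Omega=\alpha_j\Omega^+$. Hence $\Omega^+=1$ and $\Omega^-=\alpha$. Thus the solutions are exactly $e^A(1+\alpha)$. ∎

Let $\operatorname{Res}(X',X'')=\prod_{i,j}(x_i'-x_j'')$. The relation $\omega(X)\propto\omega(X')\omega(X'')$ means that
$$\mathbb E\,F(X)=\mathrm{const}\cdot\mathbb E\big[\operatorname{Res}(X',X'')\,F(X'\oplus X'')\big] \tag{4}$$
for all invariant polynomials $F$, with $X'$ and $X''$ independent. A product of more forms gives the product of all pairwise resultants.

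### 2.3 Deformations of the measure

**Lemma 2.** *Relations (3) are preserved if $M\to M-\mu I$ or $K\to K-\kappa$ is applied to all members of a sequence.*

*Proof.* The form $\omega(X)$ is the functional $P\mapsto\mathbb E[P/\Delta_N]$ on antisymmetric polynomials. The first operation acts on $P$ by $e^{-\mu\partial}$ in each variable. On invariant polynomials the Laplacian of $\mathcal H_N$ equals $\Delta_N^{-1}\sum_i\partial_i^2\,\Delta_N$ [17]. So the second operation acts by $e^{-\kappa\partial^2/2}$ in each variable. Both are invertible linear substitutions of the $\psi_n$ which do not depend on $N$, and such substitutions respect products. ∎

The second operation underlies the calculation of [5]. We call these operations *subtracting a mean* and *subtracting a variance*, and we keep the same letters for the shifted parameters.

Let $d_\kappa$ be the multiplicity of $\kappa$ as an eigenvalue of $K$. Let $I_\kappa$ and $M_\kappa$ be the components of $I$ and $M$ in that eigenspace. Completing the square gives, as power series in $t$ and $s$,
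$$\mathbb E\big[F\,e^{t\operatorname{Tr}X+\frac s2\operatorname{Tr}X^2}\big]=Z(t,s)\,\mathbb E_{t,s}F,$$
$$Z=\prod_\kappa(1-s\kappa)^{-d_\kappa/2}\exp\frac{\kappa t^2|I_\kappa|^2+2t\langle I_\kappa,M_\kappa\rangle+s|M_\kappa|^2}{2(1-s\kappa)} .$$
Here $\mathbb E_{t,s}$ refers to the model with covariance $K(1-sK)^{-1}$ and mean $(1-sK)^{-1}(M+tKI)$. Thus $\mathbb E_{t,s}F$ is polynomial in $t$ and rational in $s$. We write $\kappa(s)=\kappa/(1-s\kappa)$.

**Lemma 3.** *Let $X,X',X''$ be Gaussian models satisfying (4), and put $D=\mathbb E_{t,s}\operatorname{Res}(X',X'')$.*

*(a) $D$ does not depend on $t$, $D(0)\neq0$, and*
$$D(s)=D(0)\prod_\kappa(1-s\kappa)^{(d'_\kappa+d''_\kappa-d_\kappa)/2}.$$

*(b) For each $\kappa$, each of $|I_\kappa|^2$, $\langle I_\kappa,M_\kappa\rangle$, $|M_\kappa|^2$ for $X$ is the sum of its values for $X'$ and $X''$.*

*(c) $D\cdot\mathbb E_{t,s}F(X)=\mathbb E_{t,s}[\operatorname{Res}(X',X'')F(X'\oplus X'')]$ for all invariant polynomials $F$.*

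*Proof.* Insert the exponential into (4). The case $F=1$ gives $Z=\mathrm{const}\cdot Z'Z''D$, and (c) follows by division.

The square of $Z/(Z'Z'')$ is therefore rational. The exponential of a nonconstant rational function is not rational, so the exponents cancel. This proves (a).

The functions $(1-s\kappa)^{-1}$ are linearly independent, so the cancellation holds for each $\kappa$ separately. This gives (b) except for $|I_0|^2$, which follows from $\sum_\kappa|I_\kappa|^2=N$. ∎

### 2.4 The four families in Pfaffian form

We verify (3) for each family.

**Families (I) and (II).** Subtract $\mu$ and $v$. By homogeneity we may take $c=1$. The eigenvalues are $\pm\sqrt{\rho_j}$, $j=1,\dots,n$, together with $0$ for odd $N$. The $\rho_j$ have the classical density [15]
$$\Delta_n(\rho)^2\prod_j\rho_j^{k/2-1}e^{-\rho_j}.$$
Here $k=1$ for (I) with even $N$, and $k=3$ for (II) and for (I) with odd $N$. The resultant of two copies of $X_2$ is $(\rho-\rho')^2$, and $\operatorname{Res}(0,X_2)=-\rho$. This gives (3).

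For the other two families we use the eigenvalue formula for the GUE. It says that the GUE average of $F$ is $\mathbb E[\Delta^2F]/\mathbb E\Delta^2$, taken over independent scalar Gaussian variables. Being algebraic in the variance, it holds for every nonzero variance.

**Family (III).** Subtract $c$. Then $X_N$ is a direct sum of two independent GUE matrices with nonzero variances, with eigenvalues $x_i$ and $y_j$. The product of resultants on the right of (3) is
$$\pm\Delta(x)\Delta(y)\prod_{i\ne j}(x_i-y_j).$$
Symmetrize it in $x$ and in $y$. By the Cauchy determinant, bordered by a row of ones for odd $N$, the result is a nonzero multiple of $\Delta(x)^2\Delta(y)^2$. This gives (3).

**Family (IV).** Subtract $m_2$ and $b$. Then $X_{2n}=\begin{pmatrix}H&\nu I\\ \nu I&0\end{pmatrix}$, where $H$ is a GUE matrix, and $X_{2n+1}=X_{2n}\oplus0$. Diagonalizing $H$ splits $X_{2n}$ into blocks $\begin{pmatrix}p_j&\nu\\ \nu&0\end{pmatrix}$. The resultant of two blocks is $-\nu^2(p_i-p_j)^2$, and the resultant of a block with $0$ is $-\nu^2$. This gives (3), and sufficiency is proved.

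**Densities.** Suppose all covariances are positive definite, and let $P_2$ be the eigenvalue density of $X_2$. Measures with Gaussian tails are determined by their moments. So the first relation (3) says precisely that the eigenvalue density of $X_{2n}$ is proportional to
$$\Delta_{2n}(x)\operatorname{Pf}[A(x_i,x_j)],\qquad A(x,y)=\frac{P_2(x,y)}{x-y}.$$
Hence Proposition 1 lists all Gaussian ensembles with densities of this form and a kernel independent of $N$. A one-body weight does not affect the form. The same list therefore applies to one-matrix models whose action is a positive quadratic form plus a source term and a potential.

For (IV) with $a>b>0$, the $2\times2$ Harish-Chandra–Itzykson–Zuber formula gives
$$A(x,y)\propto\int_{\mathbb R}\frac{e^{-\frac{(p-m_1+m_2)^2}{2(a-b)}}}{\sqrt{p^2+4\nu^2}}\Big[e^{-\frac{(x-z_+)^2+(y-z_-)^2}{2b}}-(x\leftrightarrow y)\Big]dp,$$
where $z_\pm=m_2+\frac12\big(p\pm\sqrt{p^2+4\nu^2}\big)$.

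## 3 Completeness of the list

In Sections 3.1–3.3 we assume only that $\omega(X_4)\propto\omega(X_2)^2$. We prove that $X_2$ is unitarily conjugate to the $2\times2$ member of one of the four families. By Lemma 1 and Section 2.4, this proves Proposition 1 for even sequences.

### 3.1 Matrices of size two

By Lemma 2 we may assume that the covariances $K_2$ and $K_4$ are positive definite. Let $d'_\kappa$ and $d_\kappa$ be their multiplicities, and let $\operatorname{ord}_\kappa$ denote the order of vanishing at $s=1/\kappa$. Apply Lemma 3 to two copies of $X_2$. Then $D$ has no zeros or poles outside the points $1/\kappa$, and
$$\operatorname{ord}_\kappa D=d'_\kappa-\tfrac12d_\kappa,\qquad D\sim\mathrm{const}\cdot s^{-4}\quad(s\to\infty). \tag{5}$$

Write $X_2=(\xi_0+\sum_{i=1}^3\xi_i\sigma_i)/\sqrt2$ with Pauli matrices $\sigma_i$. Let $v$ be the variance of $\xi_0$. Let $h$ and $C$ be the mean and covariance of $\vec\xi$, and let $\beta$ be the covariance of $\xi_0$ with $\vec\xi$. For two copies put $\delta=\xi_0-\xi_0'$, $R=|\vec\xi|^2$ and $R'=|\vec\xi'|^2$. Then
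$$4\operatorname{Res}=\delta^4-2\delta^2(R+R')+(R-R')^2 .$$
Wick's formula gives
$$\mathbb E\delta^4=12v^2,\quad \mathbb E\delta^2R=2v(\operatorname{tr}C+|h|^2)+2|\beta|^2,\quad \mathbb E(R-R')^2=4\operatorname{tr}C^2+8\langle h,Ch\rangle .$$
Therefore
$$D=\operatorname{tr}(C-v)^2-2|\beta|^2+2\langle h,(C-v)h\rangle, \tag{6}$$
where all data are to be taken for the model $\mathbb E_{t,s}$.

The variable $t$ enters (6) only through $h\to h+\sqrt2\,t\beta$. Hence $\langle\beta,(C-v)\beta\rangle=0$ for all $s$. Put $\pi_\kappa=|I_\kappa|^2/2$, so that $\sum\pi_\kappa=1$. The last equality reads
$$\sum_\kappa\pi_\kappa\Big(\kappa(s)-\sum_{\kappa'}\pi_{\kappa'}\kappa'(s)\Big)^3=0 .$$
Its triple pole at $1/\kappa$ gives $\pi_\kappa(1-\pi_\kappa)(1-2\pi_\kappa)=0$. So there are two cases.

**Case 1.** $K_2I=aI$. We put $b=a$. After a conjugation, $\xi_1,\xi_2,\xi_3$ are independent, with variances $\kappa_i$ and means $h_i$.

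**Case 2.** $I=I_a+I_b$ with $a\ne b$ and $\operatorname{Tr}I_a=\operatorname{Tr}I_a^2=1$. Then $I_a$ and $I_b$ are complementary projections. After a conjugation the two diagonal entries and $\xi_1,\xi_2$ are independent. The diagonal entries have variances $a,b$ and means $m_1,m_2$. The $\xi_i$ have variances $\kappa_i$ and means $h_i$.

In both cases (6) at $s=0$ equals
$$\sum_i\big[(\kappa_i-a)(\kappa_i-b)+h_i^2(2\kappa_i-a-b)\big],$$
with three summands in Case 1 and two in Case 2. Thus $\tilde D=(1-sa)(1-sb)D$ is
$$\tilde D=\sum_i\left[\frac{(\kappa_i-a)(\kappa_i-b)}{(1-s\kappa_i)^2}+h_i^2\,\frac{(\kappa_i-a)(1-sb)+(\kappa_i-b)(1-sa)}{(1-s\kappa_i)^3}\right]. \tag{7}$$

Call $\kappa$ *active* if some summand with $\kappa_i=\kappa$ is not identically zero. An active value exists because $D\neq0$. The poles of $\tilde D$ lie exactly at the active values. The pole is triple if $\kappa\notin\{a,b\}$ and some $h_i$ with $\kappa_i=\kappa$ is nonzero. Otherwise it is double. Summands with equal $\kappa_i$ cannot cancel, since their leading coefficients have the same sign.

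**Solution of Case 1.** Let $k\ge1$ be the number of $\kappa_i$ different from $a$. Then $\tilde D(1/a)=ka^2\ne0$. All other eigenvalues of $K_2$ are active, so by (5) the function $\tilde D$ has no zeros. It decays like $s^{-2}$, so it has a single pole, which is double. Thus $k$ of the $\kappa_i$ equal one number $c\ne a$, and the corresponding $h_i$ vanish.

- If $k=3$ we get (II).
- If $k=2$ we get (III) with $a=b$.
- If $k=1$ and $h=0$ we get (I).

There remains $k=1$ with $h\ne0$. After a conjugation and subtractions, $X_2$ takes the form
$$X_2=\begin{pmatrix}p&\xi/\sqrt2\\ \xi/\sqrt2&0\end{pmatrix}, \tag{8}$$
where $p=m\neq0$ is constant and $\xi$ is centered with variance $c\ne0$. We exclude this in Section 3.3.

### 3.2 Matrices of size four

For two $2\times2$ matrices with traces $p,p'$ and determinants $\eta,\eta'$ we have
$$\operatorname{Res}=(\eta-\eta')^2+(p-p')(p\eta'-p'\eta). \tag{9}$$
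The last two elementary symmetric functions of the eigenvalues of their direct sum are $e_3=p\eta'+p'\eta$ and $e_4=\eta\eta'$.

**Lemma 4.** *In Case 2, after a conjugation, $K_4$ equals $a$ and $b$ on the two diagonal $2\times2$ blocks, and the diagonal blocks of $M_4$ are $m_1I$ and $m_2I$.*

*Proof.* Subtract $m_2$ and $b$. Then the lower diagonal entry of $X_2$ is zero, and $t$ only shifts $p$ by $t\,a(s)$. By Lemma 3(c) and (9), the averages of $e_3$, $e_4$ and $e_3^2$ for $X_4$ have degrees at most $2$, $1$ and $3$ in $t$.

By Lemma 3(b), in size four $I=I_a+I_0$ and $\operatorname{Tr}I_a=\operatorname{Tr}I_a^2=2$. So $t$ shifts $X_4$ by $t\,a(s)I_a$. The degree bounds give $e_3(I_a)=e_4(I_a)=0$. Hence $I_a$ has rank at most two, and the two traces show that it is a projection of rank two.

Let $Y$ be the compression of $X_4$ to $\ker I_a$. Then
$$e_3=t^2a(s)^2\operatorname{Tr}Y+O(t),\qquad e_4=t^2a(s)^2\det Y+O(t).$$
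The degree bounds now give $\mathbb E_{0,s}(\operatorname{Tr}Y)^2=\mathbb E_{0,s}\det Y=0$, and so $\mathbb E_{0,s}\operatorname{Tr}Y^2=0$.

Let $\Pi$ be the orthogonal projection of $\mathcal H_4$ onto this block, and let $P_\kappa$ be the spectral projections of $K_4$. We have shown that
$$\sum_\kappa\kappa(s)\operatorname{tr}(\Pi P_\kappa)+\Big|\sum_\kappa\frac{\Pi M_\kappa}{1-s\kappa}\Big|^2=0 .$$
The double poles give $\Pi M_\kappa=0$ for $\kappa\neq0$. The simple poles then give $\Pi P_\kappa=0$ for $\kappa\ne0$. What is left is $\Pi M_0=0$. This is the claim for the second block. For the first block, subtract $m_1$ and $a$ instead. ∎

**Solution of Case 2.** We return to the positive normalization. By Lemma 4, $K_4$ preserves the 8-dimensional space $\mathcal W$ of off-diagonal matrices. Let $\mathcal W_\kappa$ be its eigenspaces there, and let $k_\kappa$ be the number of indices $i\in\{1,2\}$ with $\kappa_i=\kappa$. Formula (5) becomes
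$$\dim\mathcal W_\kappa=2k_\kappa-2\operatorname{ord}_\kappa\tilde D. \tag{10}$$
An active value thus takes up at least six of the eight dimensions. So there is exactly one active value, which we call $c$.

Let $k_c=2$. By (10) the pole is double. If $c\notin\{a,b\}$, then $h_1=h_2=0$ and we get (III). Otherwise we may assume $c=b$, and then $(h_1,h_2)\ne0$. A diagonal conjugation makes the mean real, and we get (IV).

Let $k_c=1$, say $\kappa_1=c$. Then $\kappa_2$ is not active, so $h_2=0$ and we may assume $\kappa_2=b$. Subtract $m_2$ and $b$. Now $X_2$ has the form (8), where $p$ has variance $a\ne0$, and $\xi$ is independent of $p$, with variance $c\ne0$ and a scalar mean $h$.

By (10), $\mathcal W=\mathcal W_c\oplus\mathcal W_0$. By Lemma 3(b), the mean has no component in $\mathcal W_0$. Thus
$$X_4=\begin{pmatrix}*&W\\ W^\dagger&0\end{pmatrix},\qquad W=B+\sqrt c\,G, \tag{11}$$
where $B\in\mathcal W_c$ and $G$ is the standard Gaussian vector of $\mathcal W_c$. The dimension $d$ of $\mathcal W_c$ is $8$ if $h\ne0$ and $c\ne a$, and it is $6$ otherwise.

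### 3.3 Exclusion of the model (8)

First we show that (11) also holds in the situation left over from Case 1, with $a=h=0$ and $d=6$. By (5) and Lemma 3(b), $X_4=M+\sqrt c\,G$. Here $G$ is standard Gaussian on a 6-dimensional subspace, $M$ is orthogonal to that subspace, and $\operatorname{Tr}M=2m$.

Apply Lemma 3(c) to $F=\operatorname{Tr}(X^2-mX)^2$. Since $X_2^2-mX_2=\frac12\xi^2I$, the average $\mathbb E_{0,s}F(X_4)$ is a constant multiple of $c(s)^2$. Its term of order zero in $c(s)$ is $\operatorname{Tr}(M^2-mM)^2$, so $M^2=mM$. The term of order one is then $\mathbb E\operatorname{Tr}(MG+GM-mG)^2$, so $MG+GM=mG$. Hence $M/m$ is a projection of rank two and $G$ is off-diagonal, as claimed.

Now we compute the average of $\det X_4=|\det W|^2$ in two ways. Put $\rho=\xi^2/2$ and $f_j=\mathbb E\rho^j$, so that
$$f_1=\frac{h^2+c}2,\qquad f_2=\frac{h^4+6h^2c+3c^2}4,\qquad f_3=\frac{h^6+15h^4c+45h^2c^2+15c^3}8 .$$
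The average of (9) over $p$ and $p'$ is $(\rho-\rho')^2-a(\rho+\rho')$. Lemma 3(c) gives
$$D=2(f_2-f_1^2-af_1)=c(c-a)+h^2(2c-a),$$
$$D\cdot\mathbb E|\det W|^2=2(f_1f_3-f_2^2-af_1f_2)=f_2D-c^2h^4 .$$
These identities remain true with $a(s)$, $c(s)$ and $h(s)=h/(1-sc)$ in place of $a$, $c$ and $h$.

Divide the second identity by $D\,c(s)^2$ and let $s\to\infty$. The mean of $W$ is $B/(1-sc)$, so it does not contribute to the limit. We obtain
$$\mathbb E|\det G|^2=\frac34-\lim_{s\to\infty}\frac{h(s)^4}{D(s)} . \tag{12}$$

If $h=0$, the limit is zero. If $h\neq0$, then we are in Case 2 and $a\ne0$. Put
$$x=\frac{h(s)^2}{c(s)},\qquad \gamma=\frac{c(a-c)}{ah^2}.$$
Then $x\to0$ and $a(s)/c(s)=1/(1-\gamma x)$, whence
$$\frac{h(s)^4}{D(s)}=\frac{x(1-\gamma x)}{1-\gamma-2\gamma x}.$$
The limit is $0$ if $\gamma\ne1$, and it is $-\frac12$ if $\gamma=1$. In the latter case $c\neq a$, so $d=8$.

Thus (12) equals $\frac34$ with $d\ge6$, or $\frac54$ with $d=8$. But Lemma 5 of the Appendix gives $\mathbb E|\det G|^2\ge d/2-2$, which is $1$ for $d=6$ and $2$ for $d=8$. This contradiction excludes (8) and completes the proof for even sequences.

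### 3.4 Odd sizes

Consider a full BKP sequence. We already know that $X_2$ belongs to one of the four families. Subtract $\mu,v$ in (I) and (II), and $m_2,b$ in (III) and (IV).

Then $p=\operatorname{Tr}X_2$ has mean $m$ and variance $a$, both zero in (I) and (II). For $\rho=-\det X_2$ we have $\mathbb E_{t,s}\rho=\nu^2$ in (IV). In (I), (III) and (II) we have $\mathbb E_{t,s}\rho=\frac k2c(s)$, with $k=1,2,3$ respectively.

Let $X_1$ have mean $y$ and variance $u$. Apply Lemma 3 to $\omega(X_3)\propto\omega(X_1)\omega(X_2)$. Since $\operatorname{Res}=X_1^2-pX_1-\rho$, we get
$$D=\frac{y+tu}{1-su}\left(\frac{y+tu}{1-su}-\frac{m+ta}{1-sa}\right)+u(s)-\mathbb E_{t,s}\rho .$$
This function must be independent of $t$. It can vanish only at points $s=1/\kappa$ with $\kappa$ an eigenvalue of $K_1$ or $K_2$.

If $a\ne0$, independence of $t$ forces one of the two factors to vanish. So $(y,u)=(0,0)$ or $(y,u)=(m,a)$. In (IV) the second choice gives $D=a(s)-\nu^2$, which has a forbidden zero.

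If $a=0$, independence of $t$ forces $u=0$. Then $D=y(y-m)-\frac k2c(s)$ has a forbidden zero unless $y\in\{0,m\}$.

So in (I), (III) and (IV), the model $X_1$ is one of those listed in Section 2.1, and Lemma 1 determines the whole sequence.

In (II) we get $X_1=0$ and $D=-\frac32c(s)$. By Lemma 3(a),(b), $X_3=\sqrt c\,G$, with $G$ standard Gaussian on a 5-dimensional subspace of $\mathcal H_3$. By (4), $\mathbb E(\operatorname{Tr}G)^2=\mathbb E(\det G)^2=0$. All matrices of this subspace are therefore traceless and singular, which contradicts Lemma 6 of the Appendix. Proposition 1 is proved. ∎

## 4 Asymmetric two-matrix ensembles and Wigner ensembles

**Two-matrix models.** For even $N$, let $\mathfrak p_N\subset\mathcal H_N$ be arbitrary linear subspaces. Let $\lambda\ne0$ be real. Let $U$ be a continuous real function such that $w(x)=e^{\lambda^2x^2/2-U(x)}$ is $O(e^{-\epsilon|x|})$ for some $\epsilon>0$. Consider the formal series in $\mathbf t$
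$$Z_N(\mathbf t)=\int_{\mathcal H_N}dH\int_{\mathfrak p_N}dX\;e^{\lambda\operatorname{Tr}HX-\operatorname{Tr}U(X)-\frac12\operatorname{Tr}H^2+\operatorname{Tr}V(H,\mathbf t)} . \tag{13}$$

**Proposition 2.** *The integrals (13) form an even BKP sequence if and only if the standard Gaussian matrices of the spaces $\mathfrak p_N$ are equivalent to those of one of six sequences of spaces:*

- *real symmetric or imaginary antisymmetric matrices;*
- *self-dual or anti-self-dual matrices;*
- *block diagonal or block off-diagonal matrices, with two blocks of equal size.*

The first four spaces are those treated in [1].

*Proof.* In (13), $H$ is $\lambda X$ plus an independent GUE matrix, and $X$ has the weight $\prod w(x_i)$ on $\mathfrak p_N$. By the proof of Lemma 2, relations (3) hold for $H$ if and only if they hold for $X$.

The measures involved have exponential tails, so these relations are identities between symmetric measures on $\mathbb R^N$. We may therefore multiply them by $\prod e^{-x_i^2/2}/w(x_i)$, or by its inverse.

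This reduces the question to Proposition 1 with $M=0$ and $K$ the projection onto $\mathfrak p_N$. The model $X_2$ is conjugate to a member of one of the families, so all mean parameters vanish and all variances are $0$ or $1$. Each of (I), (II), (III) gives two possibilities, and (IV) gives none. ∎

**Wigner ensembles.** Now we drop the Gaussian assumption. Let $X$ be an infinite Hermitian matrix whose entries on and above the diagonal are independent and have all moments. Assume that the diagonal entries have a common law, and that the entries above the diagonal have a common law invariant under complex conjugation. Let $X_N$ be the $N\times N$ corners.

**Proposition 3.** *The corners form a full BKP sequence if and only if $X$ is the Mehta–Pandey ensemble (I), with $v,c\ge0$ and $v\neq c$.*

*Proof.* Sufficiency was shown in Section 2.4. For necessity put
$$f=\mathbb E\,e^{tX_{11}+sX_{11}^2/2},\qquad g=\mathbb E\,e^{s|X_{12}|^2},$$
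as formal series. Insert $e^{t\operatorname{Tr}X+\frac s2\operatorname{Tr}X^2}$ into (4) for $X_3$, $X_1$, $X_2$. We obtain
$$\partial_t^2\log f-g'/g=\delta\,g^2$$
with a constant $\delta\ne0$.

At $s=0$ this shows that $X_{11}$ is Gaussian, say with mean $\mu$ and variance $v$. Then $\partial_t^2\log f=v(s)$, and the equation becomes linear in $g^{-2}$. Its solution with $g(0)=1$ is
$$g^{-2}=(1-sv)(1-sc),\qquad c=v-2\delta .$$
Hence $|X_{12}|^2$ has the law of $(v\zeta_1^2+c\zeta_2^2)/2$, with $\zeta_1,\zeta_2$ independent standard normal variables. In particular $c\ge0$. Thus $X_1$ and $X_2$ have the same eigenvalue laws as in (I). By (3), so does $X_3$.

It remains to determine the phase of $X_{12}$. Put $g_j(s)=\mathbb E\,X_{12}^j\,e^{s|X_{12}|^2}$. These series have real coefficients, by the conjugation symmetry. We have
$$\det X_3=T+\bar T+Q,\qquad T=X_{12}X_{23}\overline{X_{13}},$$
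where $Q$ is a polynomial in the diagonal entries and the $|X_{ik}|^2$. Therefore, for $j\ge1$,
$$\mathbb E\big[(\det X_3)^je^{\frac s2\operatorname{Tr}X_3^2}\big]=2f(0,s)^3g_j(s)^3+\dots,$$
where the omitted terms are determined by $f,g_0,\dots,g_{j-1}$.

A real power series is determined by its cube. By induction all $g_j$ are the same as in (I). So $X_{12}$ has the moments, and hence the law, of the Gaussian entry of (I). ∎

## 5 Remarks

**Remark 1.** The necessity proofs use only sizes up to four. For Gaussian models, the single relation $\omega(X_4)\propto\omega(X_2)^2$ already singles out the four families.

**Remark 2.** Equivalence in Proposition 1 cannot be replaced by unitary conjugacy. In size three, compare the imaginary antisymmetric matrices with the matrices $\begin{pmatrix}0&z^\dagger\\ z&0\end{pmatrix}$, where $z\in\mathbb R\oplus\mathbb C$. The standard Gaussian matrices of these two spaces have the same eigenvalue law. Only the first space is closed under $i[\cdot,\cdot]$.

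**Remark 3.** As in [1], the hierarchy here includes the discrete variable $N$. We do not classify models which are tau functions at one isolated size, models which require a change of the times (such as [11]), or models with non-Hermitian mean or non-real $K$. The GUE, which is the boundary case $c=v$ of (I), has $\omega(X_2)^2=0$. It belongs to the Toda hierarchy and is not a BKP sequence.

## Appendix. Two lemmas on spaces of small matrices

**Lemma 5.** *Equip the complex $2\times2$ matrices with the squared norm $2\operatorname{Tr}WW^\dagger$. If $G$ is the standard Gaussian vector of a real subspace of dimension $d$, then $\mathbb E|\det G|^2\ge d/2-2$.*

*Proof.* Write $\det W=q(W,W)$, where
$$q(B,W)=\tfrac12\,(B_{11}W_{22}+B_{22}W_{11}-B_{12}W_{21}-B_{21}W_{12}).$$
Take a real orthonormal basis $B_1,\dots,B_8$ whose first $d$ vectors span the subspace, and put $q_{ij}=q(B_i,B_j)$. For each $i$,
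$$\sum_{j=1}^8|q_{ij}|^2=\tfrac14\operatorname{Tr}B_iB_i^\dagger=\tfrac18 .$$
By symmetry of $q$, it follows that $\sum_{i,j\le d}|q_{ij}|^2\ge\frac d8-\frac{8-d}8$. Wick's formula now gives
$$\mathbb E|\det G|^2=\Big|\sum_{i\le d}q_{ii}\Big|^2+2\sum_{i,j\le d}|q_{ij}|^2\ge\frac d2-2 .\qquad∎$$

**Lemma 6.** *There is no 5-dimensional subspace of $\mathcal H_3$ consisting of traceless singular matrices.*

*Proof.* After a conjugation, such a subspace contains $B_0=\operatorname{diag}(1,-1,0)$. For any $B$ in it, the terms of orders $\varepsilon$ and $\varepsilon^2$ in $\det(B_0+\varepsilon B)=0$ give $B_{33}=0$ and $|B_{13}|=|B_{23}|$.

So the map $B\mapsto(B_{13},B_{23})$ has an image of real dimension at most two. Its kernel lies in the 3-dimensional space of traceless $2\times2$ blocks. If the total dimension is five, both bounds are attained. Then the subspace contains $\begin{pmatrix}H&z\\ z^\dagger&0\end{pmatrix}$ for some fixed $z\ne0$ and every traceless $H\in\mathcal H_2$. The determinant of this matrix is $z^\dagger Hz$, which does not vanish for all such $H$. ∎

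## References

1. A. Yu. Orlov, T. Shiota, K. Takasaki, Pfaffian structures and certain solutions to BKP hierarchies II. Multiple integrals, arXiv:1611.02244.
2. V. Kac, J. van de Leur, The geometry of spinors and the multicomponent BKP and DKP hierarchies, CRM Proc. Lecture Notes 14 (1998) 159–202.
3. M. Adler, P. van Moerbeke, Hermitian, symmetric and symplectic random ensembles: PDEs for the distribution of the spectrum, Ann. Math. 153 (2001) 149–189.
4. J. van de Leur, Matrix integrals and the geometry of spinors, J. Nonlinear Math. Phys. 8 (2001) 288–310.
5. A. Pandey, M. L. Mehta, Commun. Math. Phys. 87 (1983) 449–468; M. L. Mehta, A. Pandey, J. Phys. A 16 (1983) 2655–2684.
6. A. Yu. Orlov, Deformed Ginibre ensembles and integrable systems, Phys. Lett. A 378 (2014) 319–328.
7. T. Guhr, H. A. Weidenmüller, Isospin mixing and spectral fluctuation properties, Ann. Phys. 199 (1990) 412–446.
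8. A. Pandey, Brownian-motion model of discrete spectra, Chaos, Solitons and Fractals 5 (1995) 1275–1285.
9. G. Akemann, T. Nagao, Random matrix theory for the Hermitian Wilson Dirac operator and the chGUE–GUE transition, arXiv:1108.3035.
10. M. Kieburg, Mixing of orthogonal and skew-orthogonal polynomials and its relation to Wilson RMT, arXiv:1202.1768.
11. T. Kanazawa, M. Kieburg, GUE-chGUE transition preserving chirality at finite matrix size, arXiv:1804.03985.
12. A. Zabrodin, Toda chain solves large BKP, arXiv:2610.28492.
13. M. Mañas, Multiple skew orthogonality of mixed type and the multicomponent Pfaff-Toda hierarchy, arXiv:2612.00619.
14. C. D. Sinclair, The Hirota identity for hyperpfaffian τ-functions in charge-L ensembles, arXiv:2603.25866.
15. P. J. Forrester, *Log-Gases and Random Matrices*, Princeton University Press, 2010.
16. C. Chevalley, *The Algebraic Theory of Spinors*, Columbia University Press, 1954.
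17. Harish-Chandra, Differential operators on a semisimple Lie algebra, Amer. J. Math. 79 (1957) 87–120.
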